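\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\iu}{\mathbf{i}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Determinantal structure and fluctuations of TASEP\\ in inhomogeneous space: a short proof}
\author{Claude}
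\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Knizel, Petrov, and Saenz described the height functions of the doubly geometric corner growth and of the continuous space TASEP, at one location and several times, by an explicit determinantal kernel. For the continuous model they deduced the limit shape and the Airy, Baik--Ben Arous--P\'ech\'e, Gaussian, and traffic jam fluctuations.

We reprove these theorems from the definitions of the models. A determinant with one row per particle is a martingale, and row operations turn it into the required Fredholm determinant. Two elementary inequalities then give all fluctuation regimes by one application of dominated convergence. No vertex models, symmetric functions, or RSK correspondences are used.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{TASEP in inhomogeneous space}

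This paper has two aims:
\begin{itemize}
\item to obtain the determinantal structure of the two particle systems of \cite{KPS} directly from their jump rules;
\item to deduce the fluctuation theorems of \cite{KPS} for the continuous space TASEP, including the transition at a traffic jam, from a single convergence statement.
\end{itemize}

Johansson \cite{Joh00} proved that the Totally Asymmetric Simple Exclusion Process (TASEP) has Tracy--Widom fluctuations. No comparable formulas are known when its rates vary in space. Knizel, Petrov, and Saenz \cite{KPS} found two relatives of TASEP which remain solvable in an arbitrary spatial environment. We recall both in the language of ordered particles $x_1\ge x_2\ge\ldots$, with the convention $x_0=+\infty$.

\subsection{Doubly geometric corner growth}

Fix parameters $a_x>0$ ($x\ge1$), $\beta_T>0$ ($T\ge1$), and $\nu_x<1$ ($x\ge2$) such that $\nu_x+a_x\beta_T\ge0$. All particles start at site $1$. During the step $T-1\to T$ they move simultaneously and independently:
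\begin{equation}\label{eq:rule}
x_k\longmapsto J(x_k)\wedge x_{k-1}.
\end{equation}
Here $x_{k-1}$ is the position before the step, and the free jump $J(x)\ge x$ has the law
\begin{equation}\label{eq:Jdisc}
\Prob(J(x)>u)=q_xq_{x+1}\cdots q_u,\qquad
q_x=\frac{a_x\beta_T}{1+a_x\beta_T},\qquad
q_u=\frac{\nu_u+a_u\beta_T}{1+a_u\beta_T}\quad(u>x).
\end{equation}
The height function $H_T(N)=\#\{k\colon x_k(T)\ge N\}$ is the \emph{doubly geometric corner growth} (DGCG) of \cite[Section 1.2]{KPS}. A jump from $x$ to $y$ adds one box to each of the columns $x+1,\ldots,y$.

\subsection{Continuous space TASEP}

Fix $L>0$ and a piecewise continuous speed function $\xi$ on $[0,\infty)$, bounded away from $0$ and $\infty$. Fix also a set $\mathbf B\subset(0,\infty)$ of roadblocks, with finitely many in each bounded interval, and numbers $p(b)\in(0,1)$ for $b\in\mathbf B$. All particles start at $0$. In continuous time, the $k$-th particle makes the move \eqref{eq:rule} at rate $\xi(x_k)$, where now
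\begin{equation}\label{eq:Jcont}
\Prob(J(x)>u)=e^{-L(u-x)}\prod_{b\in\mathbf B\cap(x,u]}p(b),\qquad u\ge x.
\end{equation}
The height function is $\cH(t,\chi)=\#\{k\colon x_k(t)\ge\chi\}$, $\chi>0$.

\subsection{Results}

We prove the main structural theorem of \cite{KPS} and the asymptotic theorems for the continuous model which rest on it.
\begin{itemize}
\item (Determinantal structure; Theorem \ref{thm:det}) In both models, the joint law of the heights at one location and several times is a Fredholm determinant. This is \cite[Theorems 3.5 and 3.6]{KPS}. The proof also allows negative $\nu_x$, which are excluded there.
\item (Limit shape and fluctuations; Theorems \ref{thm:lln} and \ref{thm:fluct}) We obtain the law of large numbers and the multi-time limits in all three phases, for general $\xi$ and roadblocks. These are \cite[Theorems 4.5 and 4.6]{KPS}.
\item (Traffic jam; Theorem \ref{thm:jam}) We obtain the three regimes of \cite[Theorem 4.7]{KPS}, without the power gaps $L^{\pm\gamma}$ left there between them.
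\end{itemize}
A few points in the original statements need correction or interpretation. They are listed in Section \ref{sub:comments} and Remarks \ref{rmk:phases} and \ref{rmk:sign}. We do not revisit the asymptotics of the homogeneous DGCG, the equivalent models, or the hydrodynamic heuristics of \cite{KPS}.

\subsection{Methods}

The proof in \cite{KPS} identifies DGCG with a stochastic vertex model. It then uses a coupling of Orr and Petrov \cite{OP} to pass to another TASEP, maps that process to a Schur process, and applies the kernel formula of \cite{OR}. The continuous model is reached by a limit transition.

We replace this chain by one observation. Each particle gets a row of a matrix, and the particle ahead of it changes the expected row only by a multiple of the preceding row. The determinant is therefore a martingale. The argument is the same in both models.

The asymptotic analysis in \cite{KPS} uses separate contour estimates for different phases, Stirling's formula, and additional tail bounds for the Fredholm series. Here Lemma \ref{lem:contours} bounds the integrands along entire contours by their first two logarithmic derivatives at real points. Each regime then reduces to a Taylor expansion.

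\subsection{Related work}

That exclusion is absorbed by coinciding rows of a determinant is the idea behind Sch\"utz's formula \cite{Sch}. Determinants of the shape \eqref{eq:finite} are known for reflected Brownian motions \cite{War} and last-passage percolation \cite{Joh10,DW,JR}. The closest precedent for Section \ref{sec:det} is Johansson's paper \cite{Joh10}. It treats homogeneous geometric weights and reaches a one-point Fredholm determinant without RSK, by way of transition probabilities and biorthogonal functions. Checking a TASEP formula against the backward equation is the method of Nica, Quastel, and Remenik \cite{NQR}.

In inhomogeneous space, Assiotis \cite{As} uses the products $\prod(1-w/a_x)$ to compute transition kernels, including for the jumps \eqref{eq:Jdisc} with $\nu_x=0$. Iwao, Motegi, and Scrimshaw \cite{IMS} reach a special case of DGCG through Grothendieck polynomials. Homogeneous models are solved by biorthogonalization in \cite{DP,MR}. For one time, Section \ref{sub:fred} is a Toeplitz factorization in the spirit of \cite{BO,BW}. See \cite{LT} for recent general identities of this kind.

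The choice of a circle and of rays at angle $\pi/4$ as contours is taken from \cite{BP,KPS}. Conjugating a kernel before applying Hadamard's inequality is standard. What we add is the blocking identity (Lemma \ref{lem:block}) for general parameters, the direct reduction of the extended kernel, and the bounds of Lemma \ref{lem:contours}.

\subsection{Outline}

Section \ref{sec:det} establishes the determinantal structure. The asymptotic theorems are formulated in Section \ref{sec:form} and proved in Section \ref{sec:proofs}. Appendix \ref{app} defines the limiting kernels.

\paragraph{Notation.}
We write $[g]_m$ for the coefficient of $z^m$ in the Taylor series of $g$ at $0$, so that $[g]_m=0$ for $m<0$. In Section \ref{sec:proofs}, $C$ and $c$ denote positive constants independent of $L$, and inequalities are asserted for all large $L$.

\section{Determinantal structure via a martingale}\label{sec:det}

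\subsection{The kernel}

Fix a location, $N\ge1$ or $\chi>0$. For DGCG put $\nu_1=0$ and
\[
H(t)=H_t(N+1),\qquad B_t(w)=\prod_{T=1}^t(1+\beta_Tw),\qquad f(w)=\prod_{x=1}^N\frac{a_x-\nu_xw}{a_x-w}.
\]
For the continuous space TASEP put $p(0)=0$, $\mathbf B_\chi=\{0\}\cup(\mathbf B\cap(0,\chi))$, and
\begin{equation}\label{eq:f}
H(t)=\cH(t,\chi),\qquad B_t(w)=e^{tw},\qquad
f(w)=\exp\biggl\{L\int_0^\chi\frac{w\,du}{\xi(u)-w}\biggr\}\prod_{b\in\mathbf B_\chi}\frac{\xi(b)-p(b)w}{\xi(b)-w}.
\end{equation}
In both cases $f(0)=1$, and $f$ is holomorphic outside a compact set $\Xi\subset(0,\infty)$. In the first case $\Xi=\{a_1,\ldots,a_N\}$. In the second, $\Xi$ is the union of $\xi(\mathbf B_\chi)$ and the essential range of $\xi$ on $(0,\chi)$.

Given times $0\le t_1<\ldots<t_\ell$, let $\Phi_i=f/B_{t_i}$. For $x,y\in\mathbb Z_{\ge0}$ define
\begin{equation}\label{eq:K}
K(i,x;j,y)=-\1_{i>j}\,[\Phi_j/\Phi_i]_{x-y}
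+\frac1{(2\pi\iu)^2}\oint\oint\frac{dz\,dw}{z-w}\,\frac{w^{y}}{z^{x+1}}\,\frac{\Phi_j(w)}{\Phi_i(z)}.
\end{equation}
The $z$ contour is a small circle around $0$. The $w$ contour surrounds $\Xi$ and lies to the right of that circle. Both are positively oriented. This is the kernel of \cite[Theorems 3.5 and 3.6]{KPS}, shifted by $N$ in the discrete case.

\begin{theorem}\label{thm:det}
In either model, for all $k_1,\ldots,k_\ell\in\mathbb Z_{\ge0}$,
\begin{equation}\label{eq:gap}
\Prob\bigl(H(t_i)\ge k_i,\ i=1,\ldots,\ell\bigr)=\det(\1-K)_{\mathfrak X},\qquad
\mathfrak X=\{(i,x)\colon 1\le i\le \ell,\ 0\le x<k_i\}.
\end{equation}
\end{theorem}

By inclusion-exclusion, the right-hand side is the probability that a point process with correlation kernel $K$ avoids $\mathfrak X$. Thus $H(t_1),\ldots,H(t_\ell)$ are jointly distributed as its leftmost points, which is the wording of \cite{KPS}.

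\subsection{One particle and one obstacle}

Let $*$ denote $N+1$ or $\chi$, depending on the model. Replace each $x_k$ by $x_k\wedge *$, and put $x_0=*$. The dynamics is still given by \eqref{eq:rule}, and $H(t)\ge k$ means $x_k(t)=*$.

Set $\psi_*=1$. For $x<*$ define, in the two models respectively,
\begin{align*}
\psi_x(w)&=\frac{a_x\,g_x(w)}{a_x-w},& g_x(w)&=\prod_{u=x+1}^N\frac{a_u-\nu_uw}{a_u-w};\\
\psi_x(w)&=\frac{\xi(x)\,g_x(w)}{\xi(x)-w},& g_x(w)&=\exp\biggl\{L\int_x^\chi\frac{w\,du}{\xi(u)-w}\biggr\}\prod_{b\in\mathbf B\cap(x,\chi)}\frac{\xi(b)-p(b)w}{\xi(b)-w}.
\end{align*}
At the starting site we have $\psi_x=f$. For every $x<*$ we have $\psi_x(w)=O(1/w)$ as $w\to\infty$.

\begin{lemma}\label{lem:block}
Let $x\le y\le *$. There is a number $c$, independent of $w$, such that
\begin{align}
(1+\beta w)\,\E\,\psi_{J(x)\wedge y}-\psi_x&=c\,w\psi_y&&\text{for a DGCG step with parameter $\beta$,}\label{eq:b1}\\
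\xi(x)\bigl(\E\,\psi_{J(x)\wedge y}-\psi_x\bigr)+w\psi_x&=c\,w\psi_y&&\text{for the continuous space TASEP.}\label{eq:b2}
\end{align}
\end{lemma}

\begin{proof}
If $x=y$, take $c=\beta$ and $c=1$, respectively. Let $x<y$, and put $S(u)=\Prob(J(x)>u)$.

For DGCG, the number $q=(\nu+a\beta)/(1+a\beta)$ satisfies
\[
(1+\beta w)(1-q)=(1-\nu w/a)-q\,(1-w/a).
\]
Multiplied by $\psi_u$, this gives $(1+\beta w)(1-q_u)\psi_u=g_{u-1}-q_ug_u$ for $x<u<y$. For $u=x$ we have to take $\nu=0$, and the right-hand side becomes $\psi_x-q_xg_x$. Multiply by $S(u-1)$ and sum over $x\le u<y$. The sum telescopes, and
\[
(1+\beta w)\,\E\,\psi_{J(x)\wedge y}=\psi_x+S(y-1)\bigl((1+\beta w)\psi_y-g_{y-1}\bigr).
\]
Since $g_{y-1}$ equals $(1-\nu_yw/a_y)\psi_y$ for $y<*$ and $\psi_y$ for $y=*$, we get \eqref{eq:b1}.

In the continuous model, $d(S(u)g_u)=\psi_u\,dS(u)$ on $(x,y)$. Indeed, away from roadblocks both sides equal $-LS(u)\psi_u\,du$, and at a roadblock $b$ both have an atom of mass $(p(b)-1)S(b-)\psi_b$. Hence
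\[
\E\,\psi_{J(x)\wedge y}=-\int_{(x,y)}\psi_u\,dS(u)+S(y-)\psi_y=g_x+S(y-)(\psi_y-g_{y-}).
\]
Here $g_{y-}$ equals $(1-p(y)w/\xi(y))\psi_y$ for $y<*$, with $p(y)=1$ if $y\notin\mathbf B$, and it equals $\psi_y$ for $y=*$. Together with $\xi(x)(g_x-\psi_x)=-w\psi_x$, this gives \eqref{eq:b2}.
\end{proof}

\subsection{The martingale}

Let $\gamma$ be a positively oriented simple closed curve which surrounds $0$ and all the speeds $a_x$ or $\xi(x)$, $x<*$. In the discrete case it must leave outside the points $-1/\beta_T$ for the finitely many $T$ involved.

\begin{proposition}\label{prop:finite}
For all times $0\le T_1\le\ldots\le T_n$,
\begin{equation}\label{eq:finite}
\Prob\bigl(H(T_k)\ge k,\ k=1,\ldots,n\bigr)=\det\biggl[\frac1{2\pi\iu}\oint_\gamma w^{j-i-1}\frac{f(w)}{B_{T_j}(w)}\,dw\biggr]_{i,j=1}^n .
\end{equation}
\end{proposition}

\begin{proof}
For $0\le s\le T_1$ and $*=x_0\ge x_1\ge\ldots\ge x_n$, define row vectors
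\[
R_i(s,x_i)=\biggl(\frac1{2\pi\iu}\oint_\gamma w^{j-i-1}\,\psi_{x_i}(w)\,\frac{B_s(w)}{B_{T_j}(w)}\,dw\biggr)_{j=1}^n,\qquad 0\le i\le n.
\]
The row $R_0$ vanishes, because its integrands are holomorphic inside $\gamma$. Let $U_s(\vec x)$ be the determinant with rows $R_1,\ldots,R_n$. We show by induction on $n$ that
\begin{equation}\label{eq:U}
U_s(\vec x)=\Prob\bigl(x_k(T_k)=*,\ k=1,\ldots,n\bigm|\vec x(s)=\vec x\bigr).
\end{equation}
The case $n=0$ is trivial, and \eqref{eq:finite} is the case $s=0$ with all particles at the starting site.

First, $U_s(\vec x(s))$ is a martingale up to time $T_1$. For DGCG, \eqref{eq:b1} with $y=x_{i-1}$ gives
\[
\E\bigl[R_i(s+1,x_i(s+1))\bigm|\vec x(s)=\vec x\bigr]=R_i(s,x_i)+c_iR_{i-1}(s,x_{i-1}).
\]
The rows move independently given $\vec x$, so the expected determinant is the determinant of the expected rows. This equals $U_s(\vec x)$, since adding multiples of preceding rows does not change a determinant.

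In the continuous model, let $\mathcal L_i$ be the part of the generator which moves $x_i$. It acts on the $i$-th row only. By \eqref{eq:b2}, $(\partial_s+\mathcal L_i)R_i=c_iR_{i-1}$. Hence $(\partial_s+\sum_i\mathcal L_i)U$ is a sum of determinants, each with a repeated or a zero row, and so it vanishes. The jump rates, $U$, and $\partial_sU$ are bounded, so Dynkin's formula gives the martingale property.

It remains to check \eqref{eq:U} at $s=T_1$. If $x_1<*$, then all $x_i<*$. The integrands $w^{-i}\psi_{x_i}(w)$ in the first column are then holomorphic outside $\gamma$ and are $O(w^{-2})$ at infinity. So this column vanishes, and both sides of \eqref{eq:U} are zero. If $x_1=*$, then $R_1=(1,0,\ldots,0)$, and $U$ reduces to the same determinant for $x_2,\ldots,x_n$ and $T_2,\ldots,T_n$. These particles evolve as a system of $n-1$ particles, so the induction hypothesis applies.
\end{proof}

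\subsection{Reduction of the Fredholm determinant}\label{sub:fred}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Enlarge the $w$ contour in \eqref{eq:K} to $\gamma$. The pole at $w=z$ contributes $[\Phi_j/\Phi_i]_{x-y}$. On $\gamma$ we expand $1/(w-z)=\sum_{m\ge0}z^mw^{-m-1}$. Since $[\Phi_j/\Phi_i]_{x-y}=\sum_m[1/\Phi_i]_{x-m}[\Phi_j]_{m-y}$, and since this is $\1_{x=y}$ for $i=j$, we obtain
\[
(\1-K)(i,x;j,y)=\sum_{m=0}^x[1/\Phi_i]_{x-m}\,A(i,m;j,y),
\]
where
\[
A(i,x;j,y)=\frac1{2\pi\iu}\oint_\gamma w^{y-x-1}\Phi_j(w)\,dw-\1_{i<j}\,[\Phi_j]_{x-y}.
\]
The matrices $\bigl([1/\Phi_i]_{x-m}\bigr)_{0\le x,m<k_i}$ are unitriangular, so $\det(\1-K)_{\mathfrak X}=\det A_{\mathfrak X}$.

Put $n=\max_ik_i$. For $0\le x<n$ let $i(x)=\min\{i\colon k_i>x\}$, which is nondecreasing in $x$. Call the indices $(i(x),x)$ \emph{leading}. For a non-leading $(i,x)\in\mathfrak X$, let $i'<i$ be the largest index with $k_{i'}>x$. Subtract row $(i',x)$ from row $(i,x)$, doing this in decreasing order of $i$. The integral cancels, and the new row has entries
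\[
\1_{i'<j\le i}\,[\Phi_j]_{x-y}.
\]
A nonzero entry requires $y\le x$. Then $i(y)\le i(x)\le i'<j$, so its column is non-leading. If moreover $y=x$, then $j=i$ by the choice of $i'$, and the entry is $1$.

Thus the new matrix is block triangular, and its non-leading block is unitriangular when ordered by $x$. Only the leading block contributes to the determinant. In that block the second term of $A$ vanishes, because $i(x)<i(y)$ forces $x<y$. Therefore
\[
\det(\1-K)_{\mathfrak X}=\det\biggl[\frac1{2\pi\iu}\oint_\gamma w^{y-x-1}\Phi_{i(y)}(w)\,dw\biggr]_{x,y=0}^{n-1}.
\]
By Proposition \ref{prop:finite}, this is the probability that $H(t_{i(y)})>y$ for all $0\le y<n$. Since $H$ is nondecreasing in time, this is the event in \eqref{eq:gap}.
\end{proof}

\subsection{Comments}\label{sub:comments}

\paragraph{Positivity.}
If $0\le a_i\nu_j<a_j$ for all $i,j\le N$, then the discrete kernel is that of a Schur process \cite{OR}. For general parameters it need not define a genuine point process. For example, $N=2$ and $t_1=0$ give $K(1,1;1,1)=(1-\nu_2)(1-a_1\nu_2/a_2)$, which can be negative. The statement about leftmost points must then be read as the identity \eqref{eq:gap}, which always holds.

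\paragraph{From discrete to continuous space.}
Theorem 3.6 of \cite{KPS} also says that the continuous kernel is a limit of the discrete one. The scaling is $\beta_T=\varepsilon$, $T\sim t/\varepsilon$, $N\sim\chi/\varepsilon$, $a_x=\xi(\varepsilon x)$, $\nu_x=e^{-L\varepsilon}$, with $(a_x,\nu_x)=(\xi(b),p(b))$ at the sites representing $b\in\mathbf B_\chi$. Then $B_T(w)\to e^{tw}$, and each ordinary factor of $f$ is $1+L\varepsilon w/(a_x-w)+O(\varepsilon^2)$. By convergence of Riemann sums, $f$ tends to \eqref{eq:f} uniformly on the contours, so the kernels converge. We do not use this fact.

\section{Asymptotics of continuous space TASEP. Formulations}\label{sec:form}

\subsection{Limit shape}

Let $L\to\infty$ with $\xi$, the roadblocks, and $\chi>0$ fixed. Let $\cW=\min\Xi$, and let $\cW^\circ\ge\cW$ be the essential infimum of $\xi$ on $(0,\chi)$. Define
\[
M(v)=\int_0^\chi\frac{v\,du}{\xi(u)-v},\qquad
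I(v)=(vM'(v))'=\int_0^\chi\frac{\xi(u)(\xi(u)+v)}{(\xi(u)-v)^3}\,du.
\]
The function $I$ is strictly increasing on $[0,\cW^\circ)$. We understand $I(\cW^\circ)\le+\infty$ as a limit.

\begin{definition}
The point $(\theta,\chi)$ is in the \emph{Tracy--Widom phase} if $I(0)<\theta<I(\cW)$. In this case $\fw\in(0,\cW)$ is the solution of $I(\fw)=\theta$.

If $\cW<\cW^\circ$, the point is at a \emph{BBP transition} when $\theta=I(\cW)$, and in the \emph{Gaussian phase} when $\theta>I(\cW)$. In these cases $\fw=\cW$.

In all three cases put
\[
\fh=\fh(\theta,\chi)=\fw\bigl(\theta-M'(\fw)\bigr),\qquad m=\#\{b\in\mathbf B_\chi\colon\xi(b)=\fw\}.
\]
Thus $m=0$ exactly in the Tracy--Widom phase. For $0<\theta\le I(0)$ put $\fh=0$.
\end{definition}

\begin{theorem}\label{thm:lln}
In each of these cases, $L^{-1}\cH(\theta L,\chi)\to\fh(\theta,\chi)$ in probability.
\end{theorem}

\subsection{Fluctuations}

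Define
\[
\fd=\Bigl(\frac{I'(\fw)}{2\fw}\Bigr)^{1/3},\qquad \fd_G(\theta)=\Bigl(\frac{\theta-I(\cW)}{\cW}\Bigr)^{1/2}.
\]
The Fredholm determinants $\mathbb A_{m,\delta}$ and $\mathbb G_m$ are defined in Appendix \ref{app}. Throughout, $s_1<\ldots<s_\ell$ and $r_1,\ldots,r_\ell$ are fixed real numbers.

\begin{theorem}\label{thm:fluct}
\textbf{1.} Let $(\theta,\chi)$ be in the Tracy--Widom phase or at a BBP transition, and let $t_i=\theta L+2\fw\fd^2s_iL^{2/3}$. Then
\begin{equation}\label{eq:TW}
\Prob\biggl(\frac{\cH(t_i,\chi)-L\fh-\fw(t_i-\theta L)}{\fw\fd L^{1/3}}>s_i^2-r_i,\ i=1,\ldots,\ell\biggr)\to\mathbb A_{m,0}(\vec s;\vec r).
\end{equation}
\textbf{2.} Let $\theta_1<\ldots<\theta_\ell$ be such that all $(\theta_i,\chi)$ are in the Gaussian phase, and let $\fd_i=\fd_G(\theta_i)$. Then
\[
\Prob\biggl(\frac{\cH(\theta_iL,\chi)-L\fh(\theta_i,\chi)}{\cW L^{1/2}}>-r_i,\ i=1,\ldots,\ell\biggr)\to\mathbb G_m(\vec\fd;\vec r).
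\]
\end{theorem}

\begin{remark}\label{rmk:phases}
It is asserted in \cite[Lemma 4.2]{KPS} that $I(\cW^\circ)=+\infty$. This holds for piecewise Lipschitz $\xi$, but fails for $\xi(u)=1+u^{1/4}$. The only case outside our definition is $\cW=\cW^\circ$ with $\theta\ge I(\cW^\circ)$. There the critical point and the limit shape of \cite{KPS} are undefined, and we make no claim.

Our $\fd$ is their $\fd_{TW}$. Our $\fd_G$ is the constant used in their proof. Their displayed definition of it omits the factor $1/\cW$ in front of $I(\cW)$.
\end{remark}

\subsection{Fluctuations around a traffic jam}

As in \cite{KPS}, take no roadblocks, $\xi=1$ on $[0,1]$, and $\xi=\frac12$ on $(1,\infty)$. A jam forms at location $1$ at the scaled time $\theta=12$. Let $\chi=1+10\varepsilon$, where $0<\varepsilon=\varepsilon(L)\to0$. Let $\fw,\fh,\fd$ correspond to the point $(12,\chi)$, so that they depend on $L$.

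\begin{theorem}\label{thm:jam}
\textbf{1.} If $\varepsilon L^{4/3}\to\infty$, then \eqref{eq:TW} holds with $\theta=12$ and $m=0$.

\noindent\textbf{2.} Suppose $(10L)^{4/3}\varepsilon\to\delta\in[0,\infty)$. Put $\tilde\fd=2^{-2/3}\fd$ and $t_i=12L+2\fw\tilde\fd^2s_iL^{2/3}$. Then
\[
\Prob\biggl(\frac{\cH(t_i,\chi)-4L-\fw(t_i-12L)}{\fw\tilde\fd L^{1/3}}>s_i^2+2s_i\delta^{1/4}-r_i,\ i=1,\ldots,\ell\biggr)\to\mathbb A_{0,\delta}(\vec s;\vec r).
\]
\end{theorem}

Part 1 is the regime far from the slowdown. In part 2, $\delta=0$ is the regime close to it, and $\delta>0$ is the critical scale.

\section{Asymptotics of continuous space TASEP. Proofs}\label{sec:proofs}

\subsection{Critical points}

Let $D=v\,\frac{d}{dv}$ and $G(v)=-\theta v+\fh\log v+M(v)$. Then $DG=\fh-\theta v+vM'$ and $D^2G=v(I-\theta)$. Hence in all three phases
\begin{equation}\label{eq:crit}
G'(\fw)=0,\qquad G''(\fw)=\frac{I(\fw)-\theta}{\fw},\qquad\text{and}\qquad G'''(\fw)=2\fd^3\ \text{ if }\ I(\fw)=\theta.
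\end{equation}
Moreover, $\fh\ge\fw(I(\fw)-M'(\fw))=\fw^2M''(\fw)>0$.

\subsection{Estimates on contours}

\begin{lemma}\label{lem:contours}
Let $\mu$ be a finite positive measure on $[\omega,\infty)$, where $\omega>0$. For $k\in\mathbb Z_{\ge0}$ and $t\in\mathbb R$ put
\begin{equation}\label{eq:E}
E(v)=v^k\exp\biggl\{-tv+\int\frac{v\,\mu(d\zeta)}{\zeta-v}\biggr\}.
\end{equation}
Then for $0<v_0<\omega$, $\varphi\in\mathbb R$, and $\lambda\ge0$,
\begin{align}
\log|E(v_0e^{\iu\varphi})|&\ge\log E(v_0)-(1-\cos\varphi)\,(D^2\log E)(v_0),\label{eq:circle}\\
\log|E(v_0+v_0\lambda(1\pm\iu))|&\le\log E(v_0)+\lambda\,(D\log E)(v_0)-\tfrac k8\min(\lambda,\lambda^3).\label{eq:ray}
\end{align}
\end{lemma}

\begin{proof}
For $|v|<\omega$, the integral in \eqref{eq:E} is a power series $\sum_{n\ge1}c_nv^n$ with $c_n\ge0$. Since $1-\cos n\varphi\le n^2(1-\cos\varphi)$,
\[
\log\frac{|E(v_0e^{\iu\varphi})|}{E(v_0)}=tv_0(1-\cos\varphi)-\sum_nc_nv_0^n(1-\cos n\varphi)\ge(1-\cos\varphi)\Bigl(tv_0-\sum_nn^2c_nv_0^n\Bigr).
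\]
This is \eqref{eq:circle}.

For \eqref{eq:ray}, compare each term of $\log|E|$ with its tangent line at $\lambda=0$. The term $-t\Re v$ equals its tangent. Next, $\frac v{\zeta-v}=\frac\zeta{\zeta-v}-1$, and for $A=\zeta-v_0>0$ and $y=v_0\lambda$ we have
\[
\Re\frac1{A-y(1\pm\iu)}=\frac{A-y}{(A-y)^2+y^2}\le\frac{A+y}{A^2},
\]
because $(A+y)((A-y)^2+y^2)-A^2(A-y)=2y^3$. So these terms lie below their tangents. Finally, the logarithm lies below its tangent by
\[
\lambda-\log|1+\lambda(1\pm\iu)|=\int_0^\lambda\frac{2y^2\,dy}{1+2y+2y^2}\ge\frac25\int_0^\lambda\min(y^2,1)\,dy\ge\frac18\min(\lambda,\lambda^3).\qedhere
\]
\end{proof}

\subsection{Asymptotics of Fredholm determinants}

In this subsection all data may depend on $L$. Take times $0<t_1<\ldots<t_\ell$, positive integers $k_i$, a base point $\mathsf v\in(0,\cW]$, and a scale $\sigma\downarrow0$. Put $v(u)=\mathsf v(1+\sigma u)$. Suppose that
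\[
F_i(v):=v^{k_i}e^{-t_iv}f(v)=E_i(v)\,Q(v),
\]
where $E_i$ is \eqref{eq:E} with $k=k_i$, $t=t_i$, and a common measure $\mu$.

For $R\ge3$, let $\cC$ be the boundary of the region $\{\Re u\ge-1,\ |\Im u|\le\max(1,\Re u-R)\}$, oriented upwards. It passes to the left of $0$, stays at distance at least $1$ from $[0,\infty)$, and ends in the rays $R+\eta(1\pm\iu)$, $\eta\ge1$. We make two assumptions.
\begin{itemize}
\item[(a)] We have $(\omega/\mathsf v-1)/\sigma\to+\infty$, and locally uniformly in $u\in\mathbb C$,
\[
\log\bigl(E_i(v(u))/E_i(\mathsf v)\bigr)\to P_i(u)-r_iu.
\]
Here either the $P_i$ are the cubic polynomials \eqref{eq:cubic} and $\liminf k_i\sigma^3>0$, or they are the quadratic polynomials \eqref{eq:quadratic} and $k_i\sigma\to\infty$.
\item[(b)] For some constants $c_L$, the functions $Q_L(u)=c_LQ(v(u))$ converge to $u^{-m}e^{-\delta/u}$ locally uniformly on $\mathbb C\setminus[0,\infty)$. For each $R$ we have $|Q_L|\le C$ on $\cC$, and $|1/Q_L(u)|\le C|u|^m$ on the circle $|1+\sigma u|=1-R\sigma$.
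\end{itemize}

\begin{proposition}\label{prop:conv}
Under \textup{(a)} and \textup{(b)}, $\Prob(\cH(t_i,\chi)\ge k_i,\ i=1,\ldots,\ell)$ converges to the Fredholm determinant \eqref{eq:limdet}.
\end{proposition}

\begin{proof}
\emph{Contours.} Choose $R\ge3$ such that $P_i''(-R)<0$ for all $i$. In the quadratic case require also $P_i'(R)<r_i$. Put $\alpha_j=1+1/j$, and let $\Gamma_\alpha$ be the circle $z=(1-\alpha\sigma)e^{\iu\sigma\eta}$, $|\eta|\le\pi/\sigma$.

In \eqref{eq:K} write $x=k_i-n$ and $y=k_j-n'$. Open the $w$ contour to $v(\cC)$. This is allowed because $\Xi\subset[\mathsf v,\infty)$, $t_j>0$, and $f$ is bounded at infinity. Orienting it upwards changes the sign. The $z$ circle can be enlarged to radius $\mathsf v(1-R\sigma)$, since $1/f$ is holomorphic for $|z|<\cW$. Now rescale $z$ and $w$ by $\mathsf v$, and put $\hat F_i(v)=c_LF_i(\mathsf vv)/E_i(\mathsf v)$. Up to a conjugation, which does not affect determinants, $K$ becomes
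\begin{equation}\label{eq:Khat}
\hat K(i,n;j,n')=-\frac{\1_{i>j}}{2\pi\iu}\oint_{\Gamma_{\alpha_j}}z^{n-n'}\frac{\hat F_j(z)}{\hat F_i(z)}\frac{dz}z
+\frac1{(2\pi\iu)^2}\oint_{\Gamma_R}\frac{dz}z\int_{1+\sigma\cC}\frac{dw}{w-z}\,\frac{z^n}{w^{n'}}\frac{\hat F_j(w)}{\hat F_i(z)}.
\end{equation}
In the double integral $|w|\ge1-\sigma$ and $|w-z|\ge2\sigma$.

\emph{Bounds.} We claim that
\begin{equation}\label{eq:bounds}
\begin{gathered}
|1/\hat F_i(z)|\le Ce^{-c\eta^2}\ \text{ on }\Gamma_R,\qquad
|\hat F_j(z)/\hat F_i(z)|\le Ce^{-c\eta^2}\ \text{ on }\Gamma_{\alpha_j}\text{ for }i>j,\\
|\hat F_j(1+\sigma u)|\le Ce^{-c|u|}\ \text{ for }u\in\cC.
\end{gathered}
\end{equation}
The convergence in (a) may be differentiated. Thus at each fixed $u$,
\[
\sigma(D\log E_i)(v(u))\to P_i'(u)-r_i,\qquad \sigma^2(D^2\log E_i)(v(u))\to P_i''(u).
\]
The first bound follows from \eqref{eq:circle} at $v_0=v(-R)$ and the inequality $1-\cos\sigma\eta\ge2\sigma^2\eta^2/\pi^2$. By (b), $1/Q_L$ adds at most a factor $C(R+|\eta|)^m$.

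For the second bound, $F_j/F_i=E_j/E_i=v^{k_j-k_i}e^{(t_i-t_j)v}$. Its modulus at $v_0e^{\iu\varphi}$ is its value at $v_0$ times $e^{-(1-\cos\varphi)(t_i-t_j)v_0}$. At $v_0=v(-\alpha_j)$ we have $\sigma^2(t_i-t_j)v_0=\sigma^2D^2\log(E_j/E_i)\to P_j''-P_i''$, which is a positive constant.

For the third bound, (a) and (b) leave only the rays $u=R+\eta(1\pm\iu)$ to consider. Apply \eqref{eq:ray} with $v_0=v(R)$ and $\lambda=\sigma\eta/(1+R\sigma)$:
\[
\log|\hat F_j(1+\sigma u)|\le C+\bigl(P_j'(R)-r_j+o(1)\bigr)\eta-\tfrac{k_j}8\min(\lambda,\lambda^3).
\]
In the quadratic case the coefficient of $\eta$ is negative. In the cubic case the subtracted term is at least $c\min(\eta/\sigma^2,\eta^3)$, so the right-hand side is at most $C-\eta$. This proves \eqref{eq:bounds}.

\emph{Convergence.} For $h,h'>0$ put $n=\lceil h/\sigma\rceil$ and $n'=\lceil h'/\sigma\rceil$. Note that $dz/z=\iu\sigma\,d\eta$, and that $(z-1)/\sigma\to-\alpha+\iu\eta$ on $\Gamma_\alpha$. By (a), (b), \eqref{eq:bounds}, and dominated convergence,
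\[
\sigma^{-1}\hat K(i,n;j,n')\to\mathsf K(i,r_i+h;j,r_j+h'),
\]
where $\mathsf K$ is the kernel \eqref{eq:limK}.

Conjugate once more, multiplying $\hat K$ by $(1-\alpha_i\sigma)^{-n}(1-\alpha_j\sigma)^{n'}$. Including this factor, the modulus of $z^nw^{-n'}$ in the double integral is at most $e^{-(R-\alpha_i)h}$. The modulus of $z^{n-n'}$ in the single integral is at most $e^{-(\alpha_j-\alpha_i)h}$, and there $\alpha_j>\alpha_i$. So by \eqref{eq:bounds}, the conjugated kernel $\sigma^{-1}\hat K$ is bounded by $Ce^{-ch}$, uniformly in $h'$.

Expand \eqref{eq:gap} as a Fredholm series, and write each sum over $1\le n\le k_i$ as $\sigma^{-1}$ times an integral over $0<h\le\sigma k_i$. Recall that $\sigma k_i\to\infty$. By Hadamard's inequality, the integrand of the term of order $q$ is bounded by $C^qq^{q/2}e^{-c(h_1+\ldots+h_q)}/q!$. This is integrable and summable in $q$, so dominated convergence completes the proof.
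\end{proof}

\subsection{The three phases and the limit shape}\label{sub:phases}

\begin{proof}[Proof of Theorem \ref{thm:fluct}]
Take $\mathsf v=\fw$. Let $\mu$ be $L$ times the image under $\xi$ of the Lebesgue measure on $(0,\chi)$. Then $\omega=\cW^\circ>\fw$, and $Q$ is the product over $\mathbf B_\chi$ in \eqref{eq:f}.

We check (b) factor by factor. The contour $v(\cC)$ lies within $O(\sigma)$ of the rays $\fw+e^{\pm\iu\pi/4}\mathbb R_{\ge0}$. Hence a factor with $\xi(b)>\fw$ is bounded on it. The reciprocal of such a factor is bounded for $|v|\le\fw$, and the factor tends to a nonzero constant at each fixed $u$. Each of the $m$ factors with $\xi(b)=\fw$ equals
\[
-\frac{1-p(b)-p(b)\sigma u}{\sigma u}.
\]
After multiplication by $-\sigma/(1-p(b))$ it tends to $1/u$ and is bounded on $\cC$, and its reciprocal is at most $|u|$ in modulus on the circle. So (b) holds with $\delta=0$.

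\textbf{1.} Take $\sigma=(\fw\fd L^{1/3})^{-1}$. The event in \eqref{eq:TW} is $\{\cH(t_i,\chi)\ge k_i\text{ for all }i\}$, where
\begin{equation}\label{eq:scaling}
t_i=\theta L+\tau_i,\qquad k_i=L\fh+\mathsf v\tau_i+\kappa_i/\sigma,\qquad \mathsf v\tau_i\sigma^2\to2s_i,\qquad\kappa_i\to s_i^2-r_i.
\end{equation}
For any scaling of this form,
\begin{equation}\label{eq:expansion}
\log\frac{E_i(v(u))}{E_i(\mathsf v)}=L\bigl(G(v(u))-G(\mathsf v)\bigr)+\mathsf v\tau_i\bigl(\log(1+\sigma u)-\sigma u\bigr)+\frac{\kappa_i}\sigma\log(1+\sigma u).
\end{equation}
By \eqref{eq:crit}, the three terms tend to $u^3/3$, $-s_iu^2$, and $(s_i^2-r_i)u$. Since $\fh>0$, the product $k_i\sigma^3$ has a positive limit. So (a) holds in the cubic case.

\textbf{2.} Take $\sigma=(\cW L^{1/2})^{-1}$. Now $t_i=\theta_iL$ and $k_i=L\fh(\theta_i,\chi)-r_i/\sigma+O(1)$. Apply \eqref{eq:expansion} with $\theta=\theta_i$, $\tau_i=0$, and $\kappa_i\to-r_i$. By \eqref{eq:crit} its limit is $-\fd_i^2u^2/2-r_iu$. So (a) holds in the quadratic case.

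In both parts Proposition \ref{prop:conv} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lln}]
In the three phases this follows from Theorem \ref{thm:fluct} with $\ell=1$, since the one-point limits are distribution functions \cite{TW,BBP}. If $\theta\le I(0)$, use $\cH(\theta L,\chi)\le\cH(\theta'L,\chi)$ and let $\theta'\downarrow I(0)$. Then $\fw\to0$, so $\fh(\theta',\chi)\le\fw\theta'\to0$.
\end{proof}

\subsection{Fluctuations around a traffic jam}

\begin{proof}[Proof of Theorem \ref{thm:jam}]
Here $\cW=\cW^\circ=\frac12$ and
\[
M(v)=\frac v{1-v}+\frac{20\varepsilon v}{1-2v},\qquad I(v)=I_0(v)+\frac{20\varepsilon(1+2v)}{(1-2v)^3},\qquad I_0(v)=\frac{1+v}{(1-v)^3}.
\]
We have $I_0(\frac12)=12$ and $I_0'(\frac12)=80$. Put $d=1-2\fw$. The equation $I(\fw)=12$ forces $d\to0$, and then it reads $40d\sim40\varepsilon/d^3$. Consequently,
\begin{equation}\label{eq:jamconst}
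d\sim\varepsilon^{1/4},\qquad \fh\to4,\qquad \fd^3=\frac{I'(\fw)}{2\fw}\to80+240=320.
\end{equation}

\textbf{1.} Choose $\mathsf v,\mu,\sigma$ as in part 1 of the proof of Theorem \ref{thm:fluct}. Then $Q(v)=1/(1-v)$ satisfies (b) with $m=\delta=0$. By \eqref{eq:jamconst}, $\sigma$ is of order $L^{-1/3}$, and the hypothesis says that $d/\sigma\to\infty$. This is the first condition in (a). For $|v-\fw|\le d/4$ we have $G''''(v)=O(1+\varepsilon d^{-5})=O(1/d)$. So the first term of \eqref{eq:expansion} is $u^3/3+O(L\sigma^4/d)$, and $L\sigma^4/d=O(\sigma/d)\to0$. The rest of (a) is checked as before, and Proposition \ref{prop:conv} applies.

\textbf{2.} Now move the slow interval into $Q$. Take
\[
\mathsf v=\tfrac12,\qquad \sigma=(10L)^{-1/3},\qquad Q(v)=\frac1{1-v}\exp\Bigl\{\frac{20\varepsilon Lv}{1-2v}\Bigr\},
\]
and let $\mu$ be the point mass $L$ at $1$. The exponent in $Q(v(u))$ equals $-10\varepsilon L/(\sigma u)-10\varepsilon L$, where $10\varepsilon L/\sigma\to\delta$. Since $|u|\ge1$ on both contours, (b) holds with $m=0$ and this $\delta$.

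The functions $E_i$ are those of the Tracy--Widom point $(\theta,\chi)=(12,1)$. At that point the critical value is $\frac12=\mathsf v$, the height is $4$, and the scale is $(\frac12\cdot80^{1/3}L^{1/3})^{-1}=\sigma$. So (a) follows from \eqref{eq:expansion} once we check \eqref{eq:scaling} with height $4$.

Put $\tau_i=t_i-12L$. By \eqref{eq:jamconst}, $\fw\tilde\fd L^{1/3}\sigma\to1$ and $d/\sigma\to\delta^{1/4}$. Hence
\[
\tfrac12\tau_i\sigma^2\to2s_i,\qquad \sigma\bigl(\fw-\tfrac12\bigr)\tau_i=-\frac d\sigma\cdot\tfrac12\tau_i\sigma^2\to-2s_i\delta^{1/4}.
\]
The second limit cancels the term $2s_i\delta^{1/4}$ in the statement. So the thresholds are $k_i=4L+\frac12\tau_i+(s_i^2-r_i+o(1))/\sigma$, as required, and Proposition \ref{prop:conv} applies.
\end{proof}

\appendix
\section{Fluctuation kernels}\label{app}

Let $m\in\mathbb Z_{\ge0}$ and $\delta\ge0$. Let $P_1,\ldots,P_\ell$ be one of the two families
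\begin{align}
P_i(u)&=\tfrac13u^3-s_iu^2+s_i^2u,&&s_1<\ldots<s_\ell;\label{eq:cubic}\\
P_i(u)&=-\tfrac12\fd_i^2u^2,&&0<\fd_1<\ldots<\fd_\ell.\label{eq:quadratic}
\end{align}
Define
\begin{equation}\label{eq:limK}
\begin{split}
\mathsf K(i,h;j,h')={}&-\frac{\1_{i>j}}{2\pi\iu}\int e^{P_j(z)-P_i(z)+(h-h')z}\,dz\\
&+\frac1{(2\pi\iu)^2}\iint\Bigl(\frac zw\Bigr)^me^{\delta/z-\delta/w}\,\frac{e^{P_j(w)-h'w}}{e^{P_i(z)-hz}}\,\frac{dz\,dw}{w-z}.
\end{split}
\end{equation}
The $w$ contour runs from $e^{-\iu\pi/5}\infty$ to $e^{\iu\pi/5}\infty$, passing to the left of $0$. The $z$ contour is an upward vertical line sufficiently far to its left. By Cauchy's theorem, these contours give the same integrals as those arising in the proof of Proposition \ref{prop:conv}. The determinant
\begin{equation}\label{eq:limdet}
\det(\1-\mathsf K)_{\bigsqcup_{i=1}^\ell\{i\}\times(r_i,+\infty)}
\end{equation}
is defined by its Fredholm series. We denote it by $\mathbb A_{m,\delta}(\vec s;\vec r)$ for the family \eqref{eq:cubic}, and by $\mathbb G_m(\vec\fd;\vec r)$ for the family \eqref{eq:quadratic} with $\delta=0$.

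\subsection{The Airy kernel and its deformations}

For \eqref{eq:cubic}, the single integral is Gaussian, and the first term of \eqref{eq:limK} equals
\[
-\frac{\1_{s_i>s_j}}{\sqrt{4\pi(s_i-s_j)}}\exp\biggl\{-\frac{(h-h'-s_i^2+s_j^2)^2}{4(s_i-s_j)}\biggr\}.
\]
So $\mathsf K(i,h;j,h')$ is the value at $(s_j,h';s_i,h)$ of one of the following kernels from \cite[Appendix C]{KPS}:
\begin{itemize}
\item for $m=\delta=0$, the kernel $\widetilde{\mathsf A}^{\mathrm{ext}}$, a conjugate of the extended Airy kernel \cite{PS};
\item for $m\ge1$ and $\delta=0$, the extended BBP kernel $\widetilde{\mathsf B}^{\mathrm{ext}}_{m,(0,\ldots,0)}$ \cite{BBP,IS};
\item for $m=0$ and $\delta>0$, the traffic jam kernel $\widetilde{\mathsf A}^{\mathrm{ext},\delta}$, which belongs to the family of \cite{BPe}.
\end{itemize}
For $\ell=1$ and $s_1=0$, the determinants are $F_{GUE}(r_1)$, $F_m(r_1)$, and $F^{(\delta,0)}_{GUE}(r_1)$, respectively.

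\subsection{The kernel in the Gaussian phase}

For \eqref{eq:quadratic} and $\ell=1$, the determinant is $G_m(r_1/\fd_1)$, where $G_m$ is the distribution function of the largest eigenvalue of an $m\times m$ GUE matrix \cite{BBP}.

\begin{remark}\label{rmk:sign}
To obtain the normalization of \cite{KPS}, replace $r_i$ by $\fd_ir_i$ and rescale $z\mapsto z/\fd_i$, $w\mapsto w/\fd_j$. This turns $\fd_j\mathsf K(i,\fd_ih;j,\fd_jh')$ into their $\widetilde{\mathsf G}^{\mathrm{ext}}_{m,\fd_i/\fd_j}(h';h)$, provided one contour in their Appendix C is reversed, as it is in their proof. The sign can be checked at $m=\ell=\fd_1=1$. There the residue at $w=0$ in \eqref{eq:limK} gives $\mathsf K(1,h;1,h')=e^{-h^2/2}/\sqrt{2\pi}$, as it should.
\end{remark}

\end{document}
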